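\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\lag}{\mathcal{L}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Opw}{Op_W}

\title[Unique continuation for quasimodes]{A short proof of unique
continuation for quasimodes of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wunsch's theorem that the principal symbol of
a Lagrangian quasimode of a quasi-convex integrable system is supported
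on the whole invariant torus. In action-angle variables, we divide the
quasimode by one of its own Fourier terms, chosen by the pigeonhole
principle, and take a weak limit. The limit is nonzero and solves an
elliptic equation, so it cannot vanish on an open set. The argument
gives a lower bound in $L^2$, allows an error $o(h^2)$, and makes no
use of Lagrangian regularity.
\end{abstract}

\maketitle

\section{Introduction}

How much of an invariant torus must an approximate eigenfunction
occupy? Propagation of singularities shows that its semiclassical
wavefront set is a union of orbits, but on a resonant torus such a
union can be very small. Wunsch \cite{W}, following his work on the
spreading of Lagrangian regularity \cite{Wspread}, proved that under a
convexity hypothesis the principal symbol of a Lagrangian quasimode has
full support. The purpose of this paper is to give a simpler proof of
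that theorem.

Let $X$ be an $n$-dimensional manifold, let $P\in\Psi_h(X)$ be a
semiclassical pseudodifferential operator on half-densities, and let
$\lag\subset T^*X$ be a Lagrangian torus. We write
$\torus^n=\RR^n/2\pi\ZZ^n$ and assume the following near $\lag$.
\begin{enumerate}[label=(\Alph*)]
\item\label{hA} The principal symbol $p$ of $P$ is real.
\item\label{hB} The subprincipal symbol is a real constant $c$, so that
the Weyl symbol of $P$ is $p+hc+O(h^2)$.\footnote{A footnote in
\cite{W} allows the subprincipal symbol to be constant only on $\lag$.
We treat this variant in \S\ref{sec:variants}.}
\item\label{hC} There are action-angle variables
$(\theta,I)\in\torus^n\times\RR^n$ in which $\lag=\{I=0\}$ and $p=p(I)$.
\end{enumerate}
Put
\[
\omega=p'(0),\qquad Q(\eta)=\tfrac12\,\eta\cdot p''(0)\eta .
\]
The convexity hypothesis is that
\begin{enumerate}[resume,label=(\Alph*)]
\item\label{hD} the system is \emph{quasi-convex}: $Q(\eta)>0$ whenever
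$\eta\ne0$ and $\omega\cdot\eta=0$.
\end{enumerate}
We consider a family $u=u(x;h)$, with $h\downarrow0$ either continuously
or along a sequence, such that\footnote{As in \cite{W}, the wavefront
condition is understood to exclude mass at infinity:
$u=Au+O(h^\infty)$ whenever $A$ is microlocally the identity near
$\lag$. All unmarked norms are $L^2$ norms.}
\begin{enumerate}[resume,label=(\Alph*)]
\item\label{hE} $\norm{u}=1,\quad \norm{Pu}=o(h^2),\quad
\WF_h u\subset\lag$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \ref{hA}--\ref{hE}, and suppose that $u$ is Lagrangian with
respect to $\lag$. Then for every nonempty open set $\ocal\subset\lag$,
\[
\liminf_{h\downarrow0}\int_{\ocal}\abs{\sigma_h(u)}^2>0 .
\]
In particular, the principal symbol $\sigma_h(u)$ has support equal to
$\lag$.
\end{theorem}

The last assertion, for $Pu=O(h^{2+\delta})$ with $\delta>0$, is the
main theorem of \cite{W}. As there, the amplitude of $u$ need not be
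classical, and it may grow as $h\downarrow0$; see
\S\ref{sec:lagrangian}. Pointwise forms of the conclusion are discussed
in \S\ref{sec:variants}.

Lagrangian regularity serves only to define $\sigma_h(u)$. Without it
the same proof gives the following statement, whose last assertion is
obtained in \cite{W} for $n=2$.

\begin{theorem}\label{thm:mass}
Assume \ref{hA}--\ref{hE}. If the principal symbol of $B\in\Psi_h(X)$
does not vanish identically on $\lag$, then
$\liminf_{h\downarrow0}\norm{Bu}>0$. In particular, $\WF_h u=\lag$.
\end{theorem}

Lower bounds of this kind have a long history. On flat tori they go back
to Connes \cite{Connes}, and in the presence of a potential to
Burq--Zworski \cite{BZw} and Anantharaman--Maci\`a \cite{AM}. The closest
successor to \cite{W} is the work of Anantharaman, Fermanian-Kammerer and
Maci\`a \cite{AFM}, who prove observability estimates for integrable
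systems by an iterated construction of two-microlocal measures. For the
flat Laplacian, Burq--Zhu \cite{BZhu} and Le~Balc'h--Yu \cite{LY} follow
Bourgain in using a cluster decomposition of lattice points and an
induction on the dimension. What we add to this literature is the
method of proof.

The argument of \cite{W} splits $\lag$ along an orbit closure, analyzes
two transport equations mode by mode, and uses a Bohr--Sommerfeld
condition to reach the model problem. We need none of these steps, and
we use no two-microlocal measures, clusters or induction. Instead we
shift a single well-chosen frequency to the origin and pass to a limit
once. The equation itself forces the spectrum of the limit to be
orthogonal to $\omega$, and there \ref{hD} provides ellipticity. Apart
from the semiclassical calculus we quote two standard results, both also
quoted in \cite{W}: unique continuation for second order elliptic
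equations, and the quantization of action-angle variables.

The idea of ending with unique continuation for an averaged elliptic
operator is Wunsch's; averaged potentials also appear in \cite{AM,AFM}.
Frequency shifts are used in \cite{BZhu}, in the form of Galilean
transformations. Our way of choosing the shift is adapted from the theory
of limit operators on $\ZZ^n$ \cite{RRS}, and in particular from the
localization of approximate null vectors in Lindner--Seidel \cite{LS}.

\section{Lagrangian distributions}\label{sec:lagrangian}

We recall the definitions, referring to \cite{Alex,Duis} for the
calculus. A family $u$ with $\WF_hu\subset\lag$ is \emph{Lagrangian of
order $s$} if
\[
\norm{h^{-N}A_1\cdots A_Nu}=O(h^{-s})
\]
for all $N\ge0$ and all compactly microlocalized $A_j\in\Psi_h(X)$ whose
principal symbols vanish on $\lag$. By interpolation, a normalized family
which is Lagrangian of some order is Lagrangian of every order $s>0$. We
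therefore fix any $s\in[0,1)$. This includes uniformly smooth amplitudes
($s=0$) as well as the arbitrarily small $s>0$ used in \cite{W}.

The principal symbol $\sigma_h(u)$ is an $h$-dependent half-density on
$\lag$ with values in a flat Hermitian line bundle, defined modulo
$O(h^{1-s})$. Thus $\abs{\sigma_h(u)}^2$ is a density, and the
conclusion of Theorem~\ref{thm:main} does not depend on the
representative. A Lagrangian distribution for the zero section of
$T^*\torus^n$ is just a function $v$ with all derivatives $O(h^{-s})$,
and its principal symbol is $v\abs{dx}^{1/2}$. A Fourier integral
operator acts on principal symbols by transporting them and multiplying
by its own symbol.

\section{Proof of unique continuation}

\subsection{The model case}

We give $\torus^n$ total measure one, and write $D=-i\partial_x$,
$\ang{m}=(1+\abs{m}^2)^{1/2}$ and
\[
v=\sum_{l\in\ZZ^n}\hat v(l)e^{il\cdot x},\qquad
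r(x,hD)v=\sum_{l\in\ZZ^n}r(x,hl)\hat v(l)e^{il\cdot x}.
\]
The model operator is
\begin{equation}\label{model}
P_0=f_h(hD)+h^2r_h(x,hD).
\end{equation}
Here $f_h(\xi)$ and $r_h(x,\xi)$ are bounded with all derivatives,
uniformly in $h$, and $f_h\to p$ in $C^2$ near $\xi=0$, where $p$
satisfies \ref{hD}.

We use elliptic regularity together with Aronszajn's unique continuation
theorem \cite[Theorem~17.2.6]{Hor}, in the following form.
\begin{itemize}
\item[(UC)] \emph{Let $\widetilde Q$ be a positive definite real
quadratic form, and let $L$ be a differential operator of order at most
one on $\torus^n$ with smooth complex coefficients. If a distribution $w$
solves $(\widetilde Q(D)+L)w=0$ and vanishes on a nonempty open set, then
$w=0$.}
\end{itemize}

\begin{proposition}\label{prop:model}
Let $\chi\in C^\infty(\torus^n)$, $\chi\not\equiv0$. There is a constant
$C$ such that for all small $h$ and all $v\in C^\infty(\torus^n)$,
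\[
\norm{v}\le C\big(h^{-2}\norm{P_0v}+\norm{hDv}+\norm{\chi v}\big).
\]
\end{proposition}

\begin{proof}
If not, then along a sequence $h\to0$ there are $v=v_h$ with
$\norm{v}=1$ such that, with $g=h^{-2}P_0v$,
\[
\ep^2:=h+\norm{g}^2+\norm{hDv}^2+\norm{\chi v}^2\longrightarrow0 .
\]

\emph{Step 1: choice of a frequency.} Put
\[
F(k)=\abs{\hat v(k)}^2+\ep^{-2}\big(\abs{\hat g(k)}^2
+\abs{hk}^2\abs{\hat v(k)}^2+\abs{\widehat{\chi v}(k)}^2\big),
\qquad k\in\ZZ^n,
\]
and $S=2\sum_{m\in\ZZ^n}\ang{m}^{-2n}<\infty$. By Parseval's identity
$\sum_kF(k)\le2$, so
\[
\sum_k\sum_m\ang{m}^{-2n}F(k+m)\le S=\sum_kS\abs{\hat v(k)}^2 .
\]
Comparing the sums term by term, we find $k=k(h)$ with $\hat v(k)\ne0$
and
\begin{equation}\label{choice}
\sum_m\ang{m}^{-2n}F(k+m)\le S\abs{\hat v(k)}^2 .
\end{equation}
Define
\[
w_h=\frac{e^{-ik\cdot x}\,v}{\hat v(k)},\qquad
g_h=\frac{e^{-ik\cdot x}\,g}{\hat v(k)} .
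\]
Then $\hat w_h(0)=1$, and \eqref{choice} gives, for every $m\in\ZZ^n$,
\begin{equation}\label{bounds}
\abs{\hat w_h(m)}\le\sqrt S\,\ang{m}^n,\qquad
\hat g_h(m)\to0,\qquad \widehat{\chi w_h}(m)\to0,\qquad hk\to0 .
\end{equation}
(For the last of these, use the term $m=0$.) We pass to a subsequence
along which every $\hat w_h(m)$ converges. By \eqref{bounds}, $w_h$ then
converges to a distribution $w$ with
\begin{equation}\label{limit}
\hat w(0)=1,\qquad \chi w=0 .
\end{equation}
By the Arzel\`a--Ascoli theorem we may also assume that $r_h(\cdot,0)$
converges in $C^\infty(\torus^n)$ to a function $V$.

\emph{Step 2: the spectrum of $w$.} Let $q_h(m)=h^{-2}f_h(hk+hm)$, and
let $\hat r_h$ denote Fourier coefficients in $x$. The equation
$h^{-2}P_0v=g$ reads
\[
q_h(m)\hat w_h(m)+\sum_l\hat r_h(m-l,hk+hl)\,\hat w_h(l)=\hat g_h(m).
\]
The factor $\hat r_h(m-l,hk+hl)$ tends to $\hat V(m-l)$ and is uniformly
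$O(\ang{m-l}^{-N})$ for every $N$. So \eqref{bounds} and dominated
convergence give
\begin{equation}\label{coeff}
q_h(m)\hat w_h(m)\longrightarrow-\widehat{Vw}(m),\qquad m\in\ZZ^n .
\end{equation}
Since $hk\to0$, Taylor's formula gives, for fixed $m$,
\begin{equation}\label{taylor}
q_h(m)=q_h(0)+\ell_h\cdot m+Q(m)+o(1),\qquad
\ell_h=h^{-1}f_h'(hk),
\end{equation}
and $h\ell_h\to\omega$.

Let $\Sigma=\{m:\hat w(m)\ne0\}$, and let $Y\subset\RR^n$ be its linear
span. By \eqref{coeff}, $q_h(m)$ has a finite limit for each
$m\in\Sigma$. As $0\in\Sigma$, in particular $q_h(0)\to q_0\in\mathbb C$.
By \eqref{taylor}, $\ell_h\cdot m$ therefore converges for each
$m\in\Sigma$, hence for each $m\in Y$. The limit is linear in $m$, and we
write it as $\ell\cdot m$ with $\ell\in\mathbb C^n$. It follows that
\[
\omega\cdot m=\lim h\,\ell_h\cdot m=0,\qquad m\in Y .
\]
Thus $Q$ is positive definite on $Y$, by \ref{hD}.

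\emph{Step 3: an elliptic equation for $w$.} By \eqref{coeff} and
\eqref{taylor},
\begin{equation}\label{onY}
\big(Q(m)+\ell\cdot m+q_0\big)\hat w(m)+\widehat{Vw}(m)=0,
\qquad m\in Y\cap\ZZ^n .
\end{equation}
Let $\widetilde Q$ be a positive definite form on $\RR^n$ that agrees
with $Q$ on $Y$, and let $V_Y$ be the smooth function
$\sum_{m\in Y\cap\ZZ^n}\hat V(m)e^{im\cdot x}$. Since $\hat w$ is
supported in $Y$, the coefficient $\widehat{V_Yw}(m)$ equals
$\widehat{Vw}(m)$ for $m\in Y$ and vanishes for $m\notin Y$. Hence
\eqref{onY} says that
\[
\big(\widetilde Q(D)+\ell\cdot D+q_0+V_Y\big)w=0\quad\text{on }\torus^n .
\]
By \eqref{limit}, $w$ vanishes on the open set $\{\chi\ne0\}$. So $w=0$
by (UC), which contradicts $\hat w(0)=1$.
\end{proof}

\subsection{The general case (proof of Theorems~\ref{thm:main} and
\ref{thm:mass})}

Let $\kappa=(\theta,I)$, a symplectomorphism from a neighborhood of
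$\lag$ onto a neighborhood of the zero section of $T^*\torus^n$. We use
its standard quantization.
\begin{itemize}
\item[(FIO)] \emph{There are $\vartheta=\vartheta(h)\in[0,1)^n$ and a
compactly microlocalized Fourier integral operator
$U\colon L^2(X)\to L^2(\torus^n)$, associated with $\kappa$ and having
principal symbol of modulus one near $\lag$, with the following property.
If $A\in\Psi_h(X)$ has Weyl symbol $a+O(h^2)$, then microlocally near
$\lag$,}
\[
UA=\Opw\big((a\circ\kappa^{-1})(x,\xi+h\vartheta)+O(h^2)\big)\,U .
\]
\end{itemize}
This is \cite[Theorem~2.4]{HS}. The operator constructed there takes
values in Floquet periodic functions. We have divided these by
$e^{i\vartheta\cdot x}$ to make them periodic, which replaces $hD$ by
$hD+h\vartheta$.\footnote{In \cite{HS}, $\kappa$ is taken to be analytic
for simplicity; the smooth version is used in \cite{W} and
\cite[\S3]{HHS}. We recall why it holds. The symbol of $U$ is a
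half-density on the graph of $\kappa$ with values in a flat Hermitian
line bundle \cite{Duis}. The graph retracts onto $\torus^n$, so the
holonomy can be cancelled by a choice of Floquet multipliers. Take the
symbol, near $\lag$, to be a parallel unit section times the Liouville
half-density. Egorov's theorem gives $UA=\widetilde AU$, with principal
symbols related by $\kappa$. By the transport equation for the kernel of
$U$, the difference of the subprincipal symbols of $A$ and $\widetilde A$
is a constant multiple of the logarithmic Lie derivative of the symbol of
$U$ along the Hamilton flow of $\sigma_h(A)$. This vanishes by
Liouville's theorem.} We need no information about $\vartheta(h)$ beyond
its boundedness.

Put $v=Uu$. Since $U^*U=1+O(h)$ microlocally near $\lag$, we have
$\norm{v}\to1$. Since $\WF_hv\subset\{\xi=0\}$, we have
$\norm{hDv}\to0$. Extend $p$ from a neighborhood of $I=0$ to a function
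in $C_c^\infty(\RR^n)$. By \ref{hB}, \ref{hC} and (FIO), there is an
operator $P_0$ of the form \eqref{model}, with
\[
f_h(\xi)=p(\xi+h\vartheta)+hc,
\]
such that $P_0v=UPu+O(h^\infty)=o(h^2)$. Proposition~\ref{prop:model}
now shows that
\begin{equation}\label{lower}
\liminf_{h\downarrow0}\norm{\chi v}>0\qquad\text{for every }
\chi\in C^\infty(\torus^n),\ \chi\not\equiv0 .
\end{equation}

Identify $\lag$ with $\torus^n$ by means of $\theta$. If $u$ is
Lagrangian, then by \S\ref{sec:lagrangian},
\[
\abs{\sigma_h(u)}=\abs{v}\,\abs{dx}^{1/2}+O(h^{1-s}).
\]
Taking $\chi$ supported in $\ocal$ in \eqref{lower} proves
Theorem~\ref{thm:main}.

For Theorem~\ref{thm:mass}, let $b=\sigma_h(B)\circ\kappa^{-1}$, cut off
to a neighborhood of $\xi=0$, and let $\chi=b(\cdot,0)$. Writing
$b=\chi+\sum b_j(x,\xi)\xi_j$ and using $\norm{hDv}\to0$, we obtain
$UBu=\chi v+o(1)$ in $L^2$. As $U$ is uniformly bounded, \eqref{lower}
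gives $\liminf\norm{Bu}>0$.\qed

\subsection{Variants}\label{sec:variants}

The proofs are now complete. We close with two variants mentioned in
\cite{W}, for which the distinction between $s=0$ and $s>0$ matters.

\begin{remark}[Pointwise convergence]
Let $\ocal\subset\lag$ be open and nonempty, and let $h_j\downarrow0$. If
$s=0$, then $\sigma_{h_j}(u)$ cannot tend to zero almost everywhere on
$\ocal$, by Theorem~\ref{thm:main} and dominated convergence. The same
holds whenever $\abs{\sigma_{h_j}(u)}^2$ is uniformly integrable. For any
$s$, the symbols cannot tend to zero at \emph{every} point of $\ocal$:
Baire's theorem would make them uniformly bounded on a smaller open set.
(We borrow this device from the theory of Cantor--Lebesgue theorems; cf.\
\cite{Connes}.)

We do not claim the almost everywhere statement for general unbounded
symbols. To see what it would involve, let $\phi_j$ be normalized Laplace
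eigenfunctions on $\torus^d$ with eigenvalues $\mu_j\to\infty$, and
choose integers $N_j\ge e^{\mu_j}$. On $\torus_y\times\torus^d_z$, put
\[
P=h^2\abs{D}^2-1,\qquad h^{-2}=N_j^2+\mu_j,\qquad
u=e^{iN_jy}\phi_j(z).
\]
Then $Pu=0$, and $u$ is Lagrangian of every order $s>0$ with respect to
$\{\eta=1,\ \zeta=0\}$, with $\abs{\sigma_h(u)}=\abs{\phi_j}$. So the
statement would imply a Cantor--Lebesgue theorem for almost everywhere
convergence of toral eigenfunctions, of which we know no proof when
$d\ge3$; see \cite{BZhu} for related open problems. The argument of
\cite{W} does not apply to this family, because it uses the exact
quantization condition, here $1/h\in\ZZ$.
\end{remark}

\begin{remark}[The subprincipal symbol]
If $s=0$, Theorem~\ref{thm:main} remains true when the subprincipal
symbol is constant only on $\lag$. By Taylor's formula, $P_0$ then
acquires a term $h^2\sum a_j(x,hD)D_j$, and $v=Uu$ is bounded in
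$C^\infty$. Suppose that $\norm{\chi v}\to0$ along a sequence. A
subsequence of $v$ converges in $C^\infty$ to some $v_0\ne0$. In Step~1
take a \emph{fixed} $k$ with $\hat v_0(k)\ne0$; then \eqref{bounds} holds
with another constant. Steps~2 and~3 go through with $V$ replaced by the
first order operator $V+\sum a_j(x,0)(D_j+k_j)$, and with $V_Y$ obtained
by restricting the spectrum of each coefficient to $Y$.

For $s>0$ this variant is false. On $\torus_y\times\torus^2_z$, let
\[
P=h^2\big(\abs{D}^2+(1-\cos z_2)D_{z_1}\big)-1,
\]
whose subprincipal symbol is real and vanishes on
$\lag=\{\eta=1,\ \zeta=0\}$. For integers $M\to\infty$, let $\phi_M$ be
the normalized ground state of $D_{z_2}^2+M(1-\cos z_2)$. Its eigenvalue
is $\mu_M=O(\sqrt M)$, and by Agmon's estimate \cite[Chapter~6]{DS} we
have $\phi_M=O(e^{-\gamma\sqrt M})$ near $z_2=\pi$ for some $\gamma>0$.
Put
\[
N=\lfloor\exp(M^{1/4})\rfloor,\qquad h^{-2}=N^2+M^2+\mu_M,\qquad
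u=e^{iNy+iMz_1}\phi_M(z_2).
\]
Then $Pu=0$, and $u$ is Lagrangian of every order $s>0$ because
$M=O(\abs{\log h}^4)$. But $u=O(h^\infty)$ near $z_2=\pi$.
\end{remark}

\end{document}
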